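# YAGLOM LIMITS AND RATIO LIMITS FOR ARBITRARY LÉVY PROCESSES ON A HALF-LINE

Claude

*Autonomous unpublished manuscript*

A local limit theorem is proved for every aperiodic Lévy process or random walk killed on leaving $[0,\infty)$, with no assumption on its moments or tails. It follows that a Yaglom limit exists if and only if the mean is negative and some positive exponential moment is finite. It is also shown that the process conditioned to stay nonnegative up to time $t$ always has a limit as $t\to\infty$. The proofs combine Doney's regrouping of the Wiener–Hopf factors with a concentration inequality for bridges.

**1. Introduction.** Let $X$ be a real Lévy process or random walk, write $P_x$ for its law when started at $x$, and put $P=P_0$ and $\underline X_t=\inf_{s\le t}X_s$. Given that $\underline X_t\ge0$ for a very large $t$, there are two things we would like to know. Does the law of $X_t$ converge? (The limit is then called a Yaglom limit.) And does the law of the early part of the path converge? For general Markov chains Yaglom limits can fail to exist in unexpected ways; see [18]. For random walks and Lévy processes, positive answers have been obtained case by case, and as far as we know it has remained open whether any regularity is needed.

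Iglehart [17] treated walks whose moment generating function has its minimum inside its domain. A minimum on the boundary was treated in [10] and [5], under assumptions of regular variation, and Lévy versions are in [16] and [20]. The second question was answered for all oscillating walks in [4], but for walks drifting to $-\infty$ only under conditions on the upper tail. The general construction for Lévy processes in [6] uses exponential times in place of fixed ones. Local estimates are in [2] for integer-valued walks started at zero, in [23] and [12] for domains of attraction, and in the recent paper [24] for heavy tails and negative drift. Logarithmic asymptotics for general Lévy processes are in [19].

The most flexible method, developed in [13], [10] and [9], is to insert $P(X_t\ge0)/t$ into Spitzer's identity and to *assume* that this function is subexponential, after removing an exponential factor. The assumption is then checked by finding the asymptotic behavior of $P(X_t\geq 0)$, and this is where regularity enters. We will see that the convolution estimates which are needed hold automatically.

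When $X$ is a random walk, time runs through $\{0,1,\dots\}$ and $dt$ means counting measure. We assume throughout that $X_1$ takes both signs, and that $X$ is *aperiodic*. By this we mean that $X$ takes values in $\mathbb G=\mathbb R$ or $\mathbb Z$, and that the differences of points in the support of $X_1$ generate a dense subgroup of $\mathbb G$. Starting points lie in $\mathbb G\cap[0,\infty)$, and $m$ is Lebesgue or counting measure on $\mathbb G$.

The function $\lambda\mapsto Ee^{\lambda X_1}\in(0,\infty]$ has a unique minimum point $\theta\in\mathbb R$. We define $\gamma\ge0$ and the law $P^*$ by

$$e^{-\gamma}=Ee^{\theta X_1},\qquad dP^*=e^{\theta X_t+\gamma t}\,dP\quad\text{on }\mathcal F_t. \tag{1.1}$$

Thus $\theta>0$ if and only if $Ee^{\lambda X_1}<\infty$ for some $\lambda>0$ and $-\infty\le EX_1<0$. Under $P^*$ the minimum point is $0$.

Our starting point is an idea of Doney [11]. Cut a Lévy path at Poisson times, and split each piece at its infimum. The falls and rises are independent, by the Wiener–Hopf factorization. If each rise is attached to the *following* fall, the successive infima become a random walk with an independent starting point. (See [1] for another use of this.) We carry out the regrouping with time as a second coordinate, which gives an identity at fixed times.

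Let $K_t$ be the law of $(-\underline X_t,\,X_t-\underline X_t)$ under $P$. For families of measures on $[0,\infty)^2$ put

$$(A*B)_t=\int_{[0,t]}A_s\star B_{t-s}\,ds,$$

where $\star$ is convolution in the plane; we also use $*$ for functions of $t$. For a Lévy process let $\pi_t=e^{-t}K_t$ and $\ell(t)=(1-e^{-t})/t$. For a random walk let $\pi_t=\mathbf 1_{\{t=0\}}K_0$, with $\ell(0)=0$ and $\ell(t)=1/t$ for $t\geq1$. Finally put

$$\Lambda_t=\ell(t)\,P\{(X_t^-,X_t^+)\in\cdot\},\qquad R=\sum_{n\ge1}\frac{\Lambda^{*n}}{n!}. \tag{1.2}$$

PROPOSITION 1.1. *For every $t$ we have*

$$K_t=\pi_t+(\pi*R)_t. \tag{1.3}$$

*Moreover, $\int\pi_t\,dt$ is a product $\pi^-\otimes\pi^+$ of two probability measures.*

This is a rearranged form of the classical fluctuation identities. Its advantage is that all the small-time behavior sits in the starting measure $\pi$, while $\ell$ is bounded. So no excursion theory is required, and one argument serves in discrete and continuous time.

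The second ingredient says that, outside an event of exponentially small probability, fixing the endpoint cannot confine the path at an intermediate time. Write

$$\omega(s,t)=\{1+\min(s,t-s)\}^{1/2}.$$

PROPOSITION 1.2. *There are $C,\delta>0$ such that, for $0\le s\le t$, every interval $I$ of length one and every Borel $g:\mathbb R\to[0,1]$,*

$$E\{g(X_t);X_s\in I\}\le\frac{C\,Eg(X_t)}{\omega(s,t)}+Ce^{-\delta t}. \tag{1.4}$$

To state the results, we define $\hat V$ and $V$ by

$$\int P^*(-\underline X_t\le x,\ X_t-\underline X_t\le z)\,dt=\hat V(x)V(z),\qquad x,z\ge0. \tag{1.5}$$

We will check that the integral is finite and factorizes. The factors are multiples of the renewal functions of the descending and ascending ladder heights under $P^*$, and are positive on $(0,\infty)$.

THEOREM 1.3. *Let $g$ be a Borel function on $\mathbb G\cap[0,\infty)$ which is continuous $m$-a.e. and satisfies $|g(z)|\le Ce^{(\theta-\beta)z}$ for some $\beta>0$. Then, for every $x\ge0$,*

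$$\lim_{t\to\infty}\frac{te^{\gamma t}\,E_x\{g(X_t);\underline X_t\ge0\}}{P^*(0\le X_t<1)}=e^{\theta x}\hat V(x)\int_{[0,\infty)}g(z)e^{-\theta z}V(z)\,m(dz). \tag{1.6}$$

This leads to a complete answer to the first question.

THEOREM 1.4. *Let $\hat V(x)>0$. If $\theta>0$, then $P_x(X_t\in\cdot\mid\underline X_t\ge0)$ converges weakly to the probability measure on $[0,\infty)$ proportional to $e^{-\theta z}V(z)\,m(dz)$, and*

$$P_x(\underline X_t\ge0)\sim c\,e^{\theta x}\hat V(x)\,\frac{P(X_t\ge0)}{t},\qquad c=\frac{\int_{[0,\infty)}e^{-\theta z}V(z)\,m(dz)}{\int_{[0,\infty)}e^{-\theta z}\,m(dz)}. \tag{1.7}$$

*If $\theta\le0$, then $P_x(X_t\le l\mid\underline X_t\ge0)\to0$ for every $l$. Thus a Yaglom limit exists if and only if $\theta>0$.*

When $\theta<0$ the process drifts to $+\infty$, and the second question is elementary. The next result answers it in all other cases.

THEOREM 1.5. *Let $\theta\ge0$ and $\hat V(x)>0$. Then, for all $y\ge0$ and $s\ge0$,*

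$$\lim_{t\to\infty}\frac{P_y(\underline X_{t-s}\ge0)}{P_x(\underline X_t\ge0)}=e^{\gamma s}\,\frac{e^{\theta y}\hat V(y)}{e^{\theta x}\hat V(x)}. \tag{1.8}$$

*Consequently, for every event $B\in\mathcal F_s$ on which $X_s$ is bounded above,*

$$\lim_{t\to\infty}P_x(B\mid\underline X_t\ge0)=E_x^*\left\{\frac{\hat V(X_s)}{\hat V(x)};\,B,\ \underline X_s\ge0\right\}. \tag{1.9}$$

REMARK 1.1. Up to scaling, the only nonmonotone Lévy processes we have excluded are compound Poisson processes on $\mathbb Z$ with a nonzero drift $b$. These live on $x+bt+\mathbb Z$ at time $t$, so they cannot have a Yaglom limit.

REMARK 1.2. The right-hand side of (1.9) is an $h$-transform, which is conservative unless $X$ drifts to $-\infty$ under $P^*$; see [4] and [6]. When it is conservative, Scheffé's lemma extends (1.9) to all of $\mathcal F_s$. Otherwise the missing mass escapes to $+\infty$.

REMARK 1.3. If $\theta=0$ and $Ee^{-\beta X_1}<\infty$ for some $\beta>0$, we may take $g(z)=P_z(\underline X_s<0)$ in (1.6). This gives the exact asymptotics of the probability that first passage occurs between times $t$ and $t+s$, whatever the upper tail. We do not obtain this for arbitrary lower tails. Nor do we consider starting points which grow with $t$, as is done in domains of attraction.

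**2. Proofs.** The letters $C$ and $\delta$ denote positive constants which may change from line to line. We write $\mu(F)$ for the integral of $F$ against $\mu$.

PROOF OF PROPOSITION 1.1. For a random walk, (1.3) is Spitzer's identity [21], so let $X$ be a Lévy process. Let $0=T_0<T_1<\cdots$ be an independent Poisson process of rate one. Write $I_n$ for the infimum of $X$ on $[T_n,T_{n+1}]$ and $G_n$ for the last time in this interval at which it is approached. Put

$$D_n=(G_n-T_n,\ I_n-X_{T_n}),\qquad U_n=(T_{n+1}-G_n,\ X_{T_{n+1}}-I_n).$$

The Wiener–Hopf factorization (see [15] or [3], Chapter VI) states that $D_0$ and $U_0$ are independent. This gives the last assertion of the proposition, and shows that all the vectors $D_n,U_n$ are independent. As in [11], it follows that

$$(\sigma_n,S_n):=\sum_{k=1}^n(U_{k-1}+D_k)$$

is a random walk with the step distribution of $(T_1,X_{T_1})$, and that $(G_n,I_n)=D_0+(\sigma_n,S_n)$. Hence

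$$\big(T_{n+1},\,-\underline X_{T_{n+1}},\,X_{T_{n+1}}-\underline X_{T_{n+1}}\big)=Z_n+\big(\sigma_n,\,-\underline S_n,\,S_n-\underline S_n\big), \tag{2.1}$$

where $Z_n$ is formed from $D_0$ and $U_n$. It is independent of the first $n$ steps of the walk, and has law $dt\,\pi_t$.

For $q,\alpha,\beta>0$, Spitzer's identity for the step distribution weighted by $e^{-q\sigma_1}$ reads

$$\sum_{n\ge0}Ee^{-q\sigma_n+\alpha\underline S_n-\beta(S_n-\underline S_n)}=\exp\sum_{n\ge1}\frac1nEe^{-q\sigma_n-\alpha S_n^--\beta S_n^+}.$$

Also $\sum_{n\ge1}P(T_n\in dt)=dt$ and $\sum_{n\ge1}n^{-1}P(T_n\in dt)=\ell(t)\,dt$. Summing the laws in (2.1) over $n\geq0$ therefore gives (1.3) for almost every $t$. The Laplace transforms of both sides in the space variables are continuous in $t$, so it holds for every $t$. $\square$

PROOF OF PROPOSITION 1.2. Let $j=\lfloor\min(s,t-s)\rfloor$; we may assume that $j\ge2$. Choose $a<a'$ with $P(X_1\le a)>0$ and $P(X_1\ge a')>0$, and call an increment *low* if it is at most $a$ and *high* if it is at least $a'$. Take $\lfloor s\rfloor$ nonoverlapping unit intervals in $[0,s]$ and $\lfloor t-s\rfloor$ in $[s,t]$. There are $n\ge t-2$ in all, and the increments $\xi_1,\dots,\xi_n$ over them are i.i.d. Pair off $j$ of the intervals before $s$ with $j$ of those after $s$, and let $N$ be the number of pairs having one low and one high increment.

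Condition on all these increments and on the two leftover ones, except for the order within the $N$ pairs. Then $X_t$ is fixed, while $X_s$ is a constant plus $\sum_{i\le N}\pm\eta_i$, with independent fair signs and $\eta_i\ge(a'-a)/2$. By Erdős's form of the Littlewood–Offord lemma [14], such a sum lies in a given open interval of length $a'-a$ with probability at most $2^{-N}\binom{N}{\lfloor N/2\rfloor}$. Therefore

$$E\{g(X_t);X_s\in I\}\le C\,E\{g(X_t)(1+N)^{-1/2}\}. \tag{2.2}$$

Next let $\mathcal G$ be generated by the unordered collection $\{\xi_i\}$ and the leftover increments, so that $X_t$ is $\mathcal G$-measurable. There is $c>0$ such that, outside an event in $\mathcal G$ of probability at most $Ce^{-\delta t}$, at least $cn$ of the $\xi_i$ are low and at least $cn$ are high. Given $\mathcal G$, the pairs are drawn without replacement. Off the exceptional event, each is counted in $N$ with probability at least $c^2$, and the covariance of two such indicators is at most $C/n$. So $N$ has conditional mean at least $c^2j$ and conditional variance at most $Cj$. Chebyshev's inequality gives $E\{(1+N)^{-1/2}\mid\mathcal G\}\le Cj^{-1/2}$, and (1.4) follows from (2.2). $\square$

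Parts (i) and (ii) of the following lemma are versions of the ratio limit theorems of Chung and Erdős [7] and Stone [22]. We include a proof because we need the uniform bounds. Part (iii) is what replaces the regularity assumptions.

LEMMA 2.1. *Assume $\theta=0$, and put $p(t)=Ee^{-|X_t|}\big/\int e^{-|v|}m(dv)$.*

(i) *For fixed $s$, $p(t-s)/p(t)\to1$. For each $\varepsilon>0$ there is $C$ with $p(t-s)\le Ce^{\varepsilon s}p(t)$ for all $0\le s\le t$.*

(ii) *For each $\beta>0$, $Ee^{-\beta|X_t|}\le Cp(t)$. If $f$ is continuous $m$-a.e. and $|f(v)|\le Ce^{-\beta|v|}$, then $Ef(X_t)/p(t)\to m(f)$. In particular, $p(t)\sim P(0\le X_t<1)$.*

(iii) *For $0\le s\le t$ we have $p(s)p(t-s)\le Cp(t)/\omega(s,t)$. Also $p(s)\le C(1+s)^{-1/2}$.*

PROOF. By independence of increments,

$$p(t)\ge p(t-u)\,Ee^{-|X_u|}, \tag{2.3}$$

and the last factor is bounded below for $u\le1$. Cramér's theorem holds without moment conditions ([8], Theorem 2.2.3), and its rate function vanishes at $0$ because $\theta=0$. So $n^{-1}\log P(|X_n|<\varepsilon n)\to0$ for every $\varepsilon>0$. Together with (2.3), this gives

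$$t^{-1}\log p(t)\to0. \tag{2.4}$$

Put $F(t,x)=Ee^{-|x+X_t|}$, and note that $F(t,x+y)\le e^{|y|}F(t,x)$. For two functions of $(t,x)$, write $F_1\approx F_2$ if for every $\varepsilon>0$ there are $C,\delta>0$ such that

$$F_1\le(1+\varepsilon)F_2+Ce^{-\delta t},\qquad F_2\le(1+\varepsilon)F_1+Ce^{-\delta t}$$

for all $x$ and all large $t$. This is an equivalence relation.

Fix $s>0$, a point $a$ in the support of $X_s$, and $A=(a-\eta,a+\eta)$. Let $\nu$ be the proportion of the first $\lfloor t/s\rfloor$ increments over successive intervals of length $s$ which lie in $A$. By exchangeability,

$$E\{\nu e^{-|x+X_t|}\}=\int_AF(t-s,x+y)\,P(X_s\in dy).$$

Outside an event of probability at most $Ce^{-\delta t}$ we have $|\nu/P(X_s\in A)-1|\le\eta$. Since $\eta$ is arbitrary, it follows that $F(t,x)\approx F(t-s,x+a)$.

The set of $y$ for which $F(t,x+y)\approx F(t,x)$ is a closed group. Taking $s=1$ above, we see that it contains all differences of points in the support of $X_1$, and hence contains $\mathbb G$. Therefore

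$$F(t-s,x+y)\approx F(t,x)\qquad\text{for all fixed } s\geq0,\ y\in\mathbb G. \tag{2.5}$$

With (2.4) this gives the first part of (i). The second part follows by iterating the case $s=1$ and using (2.3).

Iterating (2.5) with $s=0$ and $y=\pm1$ gives

$$F(t,k)\le(1+\varepsilon)^{|k|}\{F(t,0)+C|k|e^{-\delta t}\},\qquad k\in\mathbb Z.$$

As $P(|X_t+k|\le1)\le eF(t,k)$, the bound in (ii) follows from (2.4) on choosing $\varepsilon$ small compared with $\beta$. So the measures $P(X_t\in\cdot)/p(t)$ are vaguely relatively compact, and each $e^{-\beta|v|}$ is uniformly integrable with respect to them. By (2.4) and (2.5), any vague limit $\mu$ satisfies

$$\int e^{-|x+v|}\mu(dv)=\int e^{-|x+v|}m(dv),\qquad x\in\mathbb G.$$

Up to a constant, $e^{-|x|}$ is a fundamental solution of $f-f''$ on $\mathbb R$, and of $2\cosh(1)f(x)-f(x+1)-f(x-1)$ on $\mathbb Z$. Hence $\mu=m$, which completes (ii).

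For (iii), note that $|X_s|+|X_t-X_s|\ge(|X_s|+|X_t|)/2$. Applying (1.4) on each unit interval and summing, we get

$$p(s)p(t-s)\le CE\{e^{-|X_s|/2}e^{-|X_t|/2}\}\le\frac{C\,Ee^{-|X_t|/2}}{\omega(s,t)}+Ce^{-\delta t}.$$

By (ii) and (2.4) this is at most $Cp(t)/\omega(s,t)$. Dividing by $p(t)$ and letting $t\to\infty$ gives the last assertion. $\square$

We will use (iii) together with the elementary bound

$$\int_{[T,t]}\frac{ds}{s\,\omega(s,t)}\le\frac C{\sqrt T},\qquad1\le T\le t, \tag{2.6}$$

which is seen by treating $s\le t/2$ and $s>t/2$ separately.

PROOF OF THEOREM 1.3. By (1.1),

$$E_x\{g(X_t);\underline X_t\ge0\}=e^{\theta x-\gamma t}E_x^*\{e^{-\theta X_t}g(X_t);\underline X_t\ge0\},$$

so we may assume that $\theta=0$. Multiplication by $t$ is a derivation for $*$, and therefore (1.2) gives

$$tR_t=t\Lambda_t+\int_{[0,t]}R_s\star\{(t-s)\Lambda_{t-s}\}\,ds. \tag{2.7}$$

Put $w(u,y)=e^{-\beta(u+y)}$ and $r(t)=R_t(w)$. Since $\ell\le1$, the function $r$ is locally bounded. Since $t\ell(t)\le1$, Lemma 2.1(ii) gives $t\Lambda_t(w)\le Cp(t)$, and hence

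$$t\,r(t)\le Cp(t)+C\int_{[0,t]}r(s)p(t-s)\,ds.$$

Let $M(t)=\sup_{T\le s\le t}s\,r(s)/p(s)$, which is finite. We estimate the integral over $s<T$ by Lemma 2.1(i), and the rest by Lemma 2.1(iii) and (2.6). The result is

$$M(t)\le C_T+CT^{-1/2}M(t),$$

where $C$ does not depend on $T$. Taking $T$ large, we conclude that

$$r(t)\le\frac{Cp(t)}{1+t}\le\frac C{(1+t)^{3/2}}. \tag{2.8}$$

Thus $\bar R:=\delta_0+\int R_s\,ds$ has $\bar R(w)<\infty$, for every $\beta>0$. By (1.3), the same is true of $\bar K:=\int K_s\,ds=(\pi^-\otimes\pi^+)\star\bar R$.

Split $\Lambda=\Lambda^-+\Lambda^+$ according as $X_t<0$ or $X_t\ge0$. The two parts are carried by the two coordinate axes. So $\bar R$ is the product of the convolution exponentials $\bar R^\mp$ of $\int\Lambda^\mp_s\,ds$, regarded as measures on $[0,\infty)$. This proves (1.5), with

$$\hat V(x)=(\pi^-\star\bar R^-)[0,x],\qquad V(z)=(\pi^+\star\bar R^+)[0,z]. \tag{2.9}$$

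Call a Borel function $F$ *admissible* if $|F|\le Cw$ and, for every $(u,y)$, the function $v\mapsto F(u+v^-,y+v^+)$ is continuous $m$-a.e. Translates of admissible functions are admissible. Put

$$LF(u,y)=\int F(u+v^-,y+v^+)\,m(dv).$$

Integrate an admissible $F$ against (2.7), and divide by $p(t)$. By (2.8), Lemma 2.1(iii) and (2.6), the range $s\ge T$ contributes at most $CT^{-1/2}$. In the other terms we can let $t\to\infty$, using Lemma 2.1(i), (ii), the fact that $t\ell(t)\to1$, and dominated convergence. Letting $T\to\infty$ afterwards gives

$$tR_t(F)/p(t)\to\bar R(LF).$$

We now add the independent starting point. The mass of $\pi_s$ is at most $e^{-s}$, while (2.8) and Lemma 2.1(i) give

$$t\,r(t-s)/p(t)\le C(1+s)e^{s/2}.$$

Also $te^{-t}/p(t)\to0$. So (1.3) and dominated convergence yield

$$tK_t(F)/p(t)\to\bar K(LF). \tag{2.10}$$

Finally take $F(u,y)=\mathbf 1_{\{u\le x\}}g(x-u+y)$, which is admissible. Then $K_t(F)=E_x\{g(X_t);\underline X_t\ge0\}$. With $z=x-u+y+v$, the condition $u+v^-\le x$ says precisely that $u\le x$ and $z\ge y$. Hence

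$$\bar K(LF)=\int g(z)\,\bar K([0,x]\times[0,z])\,m(dz)=\hat V(x)\int_{[0,\infty)}g(z)V(z)\,m(dz),$$

and (1.6) follows from (2.10) and Lemma 2.1(ii). $\square$

PROOF OF THEOREM 1.4. If $\theta>0$, then (1.6) applies to every bounded continuous $g$, with $\beta=\theta$. Dividing by the case $g=1$ gives the weak convergence. Lemma 2.1(ii), applied under $P^*$, shows that

$$P(X_t\ge0)=e^{-\gamma t}E^*\{e^{-\theta X_t};X_t\ge0\}\sim e^{-\gamma t}P^*(0\le X_t<1)\int_{[0,\infty)}e^{-\theta z}\,m(dz),$$

and (1.7) follows.

If $\theta\le0$, apply (1.6) to the indicators of $[0,l]$ and $[0,l']$, where $0<l<l'$. This gives

$$\limsup_{t\to\infty}P_x(X_t\le l\mid\underline X_t\ge0)\le\frac{\int_{[0,l]}e^{-\theta z}V(z)\,m(dz)}{\int_{[0,l']}e^{-\theta z}V(z)\,m(dz)}.$$

As $V$ is nondecreasing, the denominator tends to $\infty$ with $l'$. $\square$

PROOF OF THEOREM 1.5. Write $h_x(t)=P_x(\underline X_t\ge0)$. If $\theta>0$, then (1.8) follows from (1.6) with $g=1$ and from Lemma 2.1(i), applied under $P^*$.

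Assume now that $\theta=0$. By Theorem 1.4 and the Markov property,

$$\frac{h_x(t+s)}{h_x(t)}=E_x\{h_{X_t}(s)\mid\underline X_t\ge0\}\to1\qquad\text{whenever }\hat V(x)>0. \tag{2.11}$$

Define $R^\pm$ from $\Lambda^\pm$ as in (1.2). Let $a(t)$ be the total mass of $R_t^+$, and let $d_x(t)$ be the mass which $(\pi+\pi*R^-)_t$ gives to $[0,x]\times[0,\infty)$. Since $R^+$ does not affect the first coordinate, (1.3) shows that

$$h_x=d_x+d_x*a,\qquad\text{and hence}\qquad d_y*h_x=d_x*h_y. \tag{2.12}$$

The measure $R_t^-$ is carried by the first axis and is dominated by $R_t$. So (2.8), (2.9) and Lemma 2.1(i) give

$$d_x(t)\le\frac{C_x\,p(t)}{1+t},\qquad\int d_x(t)\,dt=\hat V(x). \tag{2.13}$$

With $\rho(t)=t\ell(t)P(X_t\ge0)$, the analogue of (2.7) for $R^+$ is

$$t\,a(t)=\rho(t)+(a*\rho)(t). \tag{2.14}$$

Fix $\varepsilon>0$, and put $b(t)=\mathbf 1_{\{t\ge T\}}\,p(t)/t$. We claim that, if $T$ is large enough, then for all $t$

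$$t\,b(t)\le\varepsilon\rho(t)\qquad\text{and}\qquad(b*\rho)(t)\le\varepsilon\rho(t). \tag{2.15}$$

The first inequality holds because Lemma 2.1(ii) implies that $\rho(t)/p(t)\to\infty$. For the second, let $T\le s\le t$. By Lemma 2.1(ii) and independence, followed by (1.4) with $g=\mathbf 1_{[0,\infty)}$,

$$p(s)\rho(t-s)\le2P(0\le X_s<1,\ X_t\ge0)\le\frac{C\rho(t)}{\omega(s,t)}.$$

Here the term $e^{-\delta t}$ has been absorbed using (2.4), and $C$ does not depend on $T$. Dividing by $s$ and applying (2.6) proves the claim.

Write $b_1(t)=t\,b(t)$. The derivation property, (2.14) and (2.15) give

$$\begin{aligned}t\,(b+b*a)(t)&=\{b_1+b_1*a+b*\rho+b*\rho*a\}(t)\\&\le2\varepsilon(\rho+\rho*a)(t)=2\varepsilon\,t\,a(t).\end{aligned}$$

Therefore, by (2.12),

$$b*h_x=d_x*(b+b*a)\le2\varepsilon\,d_x*a\le2\varepsilon h_x. \tag{2.16}$$

Now consider

$$\frac{(d_y*h_x)(t)}{h_x(t)}=\int_{[0,t]}d_y(s)\,\frac{h_x(t-s)}{h_x(t)}\,ds.$$

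The integral over $s<T$ tends to $\int_{[0,T)}d_y(s)\,ds$, by (2.11) and the monotonicity of $h_x$. The rest is at most $2C_y\varepsilon$, by (2.13) and (2.16). Letting $T\to\infty$ and $\varepsilon\to0$, we see that the ratio tends to $\hat V(y)$.

If $\hat V(y)>0$, the same holds with $x$ and $y$ interchanged, and (2.12) gives

$$\hat V(y)h_x(t)\sim\hat V(x)h_y(t).$$

With (2.11) this is (1.8). If $\hat V(y)=0$, then (2.12) and (2.13) show that $h_y=0$ almost everywhere. By monotonicity $h_y(t)=0$ for all $t>0$, and (1.8) is again true.

Finally, for any $\theta\ge0$, the Markov property gives

$$P_x(B\mid\underline X_t\ge0)=E_x\left\{\frac{h_{X_s}(t-s)}{h_x(t)};\,B,\ \underline X_s\ge0\right\}.$$

If $X_s\le l$ on $B$, with $l\in\mathbb G$, the integrand is at most $h_l(t-s)/h_x(t)$, which is bounded for large $t$. So (1.9) follows from (1.8), (1.1) and dominated convergence. $\square$
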